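\documentclass[11pt]{amsart}

\usepackage{amsthm,amsmath,amsfonts,amssymb}

\def \RR{\mathbb R}
\def \SS{\mathbb S}
\def \C{\mathcal C}
\def \F{\mathcal F}
\def \O{\mathcal O}
\def \W{\widetilde{W}}
\def \indic#1{\mathbf{1}_{#1}}
\def \close#1{\overline{#1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Brownian meander in a convex cone]{A coupling construction of the Brownian meander in a convex cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
R.~Garbit proved that Brownian motion conditioned to remain in a smooth convex cone up to time one has a weak limit when its starting point goes to the vertex, and he computed the entrance law of this limit.
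We give a short proof of his theorem, valid for every convex cone. It rests on the fact that two such conditioned motions can be coupled so that the distance between them never increases.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

This note gives a short proof that Brownian motion conditioned to remain in a convex cone up to time one can be started from the vertex.

We work on the space $\C_{\infty}$ of continuous paths from $[0,+\infty)$ to $\RR^d$, with the topology of locally uniform convergence. We write $X$ for the coordinate process and $W_x$ for the law of standard Brownian motion issued from $x$. Given an open set $U$ and a point $x\in U$, put $\tau_U=\inf\{t>0:X_t\notin U\}$ and
$$\W^U_{x,1}(*)=W_x(*\,\vert\,\tau_U>1)\;.$$

Let $d\geq 2$. By a \textit{convex cone} we mean a nonempty open convex set $C\neq\RR^d$ which is invariant under the dilations $y\mapsto ay$, $a>0$. Its section $\O=C\cap\SS^{d-1}$ is connected, and is regular for the Dirichlet problem because $C$ has a supporting hyperplane at each boundary point. Hence the first Dirichlet eigenvalue $\lambda_1>0$ of the spherical Laplacian on $\O$ has an eigenfunction $m_1$ which is positive in $\O$, continuous on $\close{\O}$ and zero on $\partial\O$. Put $\alpha_1=\sqrt{\lambda_1+(d/2-1)^2}$. We shall prove the following.

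\begin{theorem}\label{mainthm}
Let $C$ be a convex cone. The laws $\W^C_{x,1}$ have a weak limit $\W^C_{0,1}$ on $\C_{\infty}$ as $x\in C$ tends to $0$.
For $0<t\leq 1$, the distribution of $X_t$ under $\W^C_{0,1}$ is carried by $C$ and has the density
\begin{equation}\label{density}
e(t,y)=c\,t^{-\alpha_1-1}r^{\alpha_1-(\frac d2-1)}e^{-r^2/2t}\,m_1(\eta)\,W_y(\tau_C>1-t)\;,
\end{equation}
where $y=r\eta$ with $r>0$, $\eta\in\O$, and
$$c^{-1}=2^{\frac{\alpha_1}{2}+\frac{d-2}{4}}\,\Gamma\left(\frac{\alpha_1}{2}+\frac{d+2}{4}\right)\int_{\O}m_1(\eta)\,d\eta\;.$$
\end{theorem}

For the half-line, this convergence goes back to Durrett, Iglehart and Miller~\cite{DIM77}, and for planar cones to Shimura~\cite{Shi85}. In arbitrary dimension it was established by Garbit~(\cite{Gar09}, Theorem~1.1) for the cones that he calls \textit{nice}. These are convex cones with some additional smoothness (see Lemma~\ref{nice}), so Theorem~\ref{mainthm} contains his result. The limit is the process that appears in the invariance principle of Duraj and Wachtel~\cite{DW20}.

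Garbit obtains the finite-dimensional distributions by estimating, term by term, the heat kernel expansion of Ba\~nuelos and Smits~\cite{BS97}. He deduces tightness from a second limit theorem, at the boundary points other than the vertex, whose proof uses the one-dimensional case, a criterion of Burdzy~\cite{Bur86} and an estimate on exit times from tangent balls. None of these tools is needed here. We show that $x\mapsto\W^C_{x,1}$ is a Lipschitz map into a complete metric space, so that it extends to the vertex. Once the limit is known to exist, it can be computed along any convenient family of initial distributions that shrinks to the vertex, and for one such family the marginals are explicit.

The work closest to our argument is that of Riabov~\cite{Ria20}. He describes Brownian motion conditioned to stay in a convex set by the stochastic differential equation of Lemma~\ref{sde} below, and proves pathwise uniqueness for it from the log-concavity of the survival probability, which is due to Brascamp and Lieb~\cite{BL76}. He starts the process at a point where the boundary is $C^2$, and takes the existence of the limit law from~\cite{Gar09}. Our observation is that his uniqueness computation, applied to two \textit{different interior} starting points, yields the existence of the limit, with no smoothness at all. Driving two diffusions with monotone drift by the same noise is of course a classical device. As for the function $h$ of Section~\ref{entrance}, it occurs in~\cite{Gar09} as a limit of normalized heat kernels, and the analog of Lemma~\ref{selfsim} for stable processes is found in~\cite{BPW18}. There it is a consequence of the limit theorem, whereas we check it directly and use it to identify the limit.

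Section~\ref{facts} recalls, with proofs, the two known properties of the conditioned laws that we need. Section~\ref{convex} contains the coupling, which works in any convex open set. In Section~\ref{cones} we specialize to cones and prove Theorem~\ref{mainthm}.

\subsubsection*{Notations}
As in~\cite{Gar09}, $\mu(f)$ is the integral of $f$ against a measure $\mu$, and $\mu(f;A)$ is the same integral restricted to the event $A$. The shift $\theta_t$ is given by $\theta_t(w)=w(t+\cdot)$. The Euclidean norm and scalar product are written $\vert y\vert$ and $y\cdot z$.

\section{Preliminaries on the conditioned laws}\label{facts}

In this section and the next one, $U$ is a nonempty convex open subset of $\RR^d$, and
$$q(t,x)=W_x(\tau_U>t)\;,\qquad t\geq 0,\ x\in U\;.$$
We take for granted two classical facts about Brownian motion killed on leaving an open set (see~\cite{Doo84,Por78}). First, for $t>0$ the measure $W_x(X_t\in dy;\tau_U>t)$ has a density $p^U(t,x,y)$ which is symmetric in $x$ and $y$. Second, $q$ is a positive smooth solution of the heat equation in $(0,+\infty)\times U$. We may thus define a continuous vector field by
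$$b(t,y)=\nabla_y\log q(1-t,y)\;,\qquad 0\leq t<1,\ y\in U\;.$$

\subsection{Log-concavity}
A function $F\geq 0$ is log-concave if $F(ax+(1-a)y)\geq F(x)^aF(y)^{1-a}$ for all $x,y$ and all $a\in(0,1)$. This property is preserved by products and by pointwise limits. Pr\'ekopa's theorem~(\cite{Pre73}, Theorem~6) states that if $F$ is log-concave on $\RR^m\times\RR^n$, then $x\mapsto\int F(x,y)\,dy$ is log-concave on $\RR^m$.

\begin{lemma}[\cite{BL76}]\label{monotone}
For each $t>0$, the function $q(t,\cdot)$ is log-concave on $U$. Consequently,
\begin{equation}\label{mono}
(y-z)\cdot\big(b(t,y)-b(t,z)\big)\leq 0\;,\qquad 0\leq t<1,\quad y,z\in U\;.
\end{equation}
\end{lemma}
\begin{proof}
Let $K\subset U$ be compact and convex, let $N=2^n$, and let $g$ be the density of $X_{t/N}$ under $W_0$. We have
$$W_{x_0}\big(X_{kt/N}\in K,\ 0\leq k\leq N\big)=\int\indic{K}(x_0)\prod_{k=1}^N\indic{K}(x_k)\,g(x_k-x_{k-1})\,dx_1\cdots dx_N\;.$$
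The integrand is log-concave in $(x_0,\ldots,x_N)$, so the integral is log-concave in $x_0$. As $n\to\infty$, it decreases to $W_{x_0}(X_s\in K\mbox{ for all }s\leq t)$. This probability in turn increases to $q(t,x_0)$ when $K$ runs through the compact convex sets $\{y:\vert y\vert\leq j,\ \mathrm{dist}(y,U^c)\geq 1/j\}$, $j\geq 1$. Hence $q(t,\cdot)$ is log-concave, and~\eqref{mono} is the monotonicity of the gradient of a concave function.
\end{proof}

\subsection{The drift}
We use Girsanov's theorem in the following form (\cite{RY99}, Chapter~VIII, \S1). Let $Q$ be a probability measure which is absolutely continuous with respect to $W_x$, and let $M_t=W_x(dQ/dW_x\,\vert\,\F_t)$, where $(\F_t)$ is the augmented Brownian filtration. Like every martingale of this filtration, $M$ can be taken continuous. Then, under $Q$, the process $M$ never vanishes and
\begin{equation}\label{girsanov}
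B_t=X_t-x-\int_0^t\frac{d\langle X,M\rangle_s}{M_s}\;,\qquad t\geq 0\;,
\end{equation}
is a standard Brownian motion issued from $0$.

\begin{lemma}\label{sde}
Let $x\in U$. Under $\W^U_{x,1}$, there is a standard Brownian motion $B$ issued from $0$ such that, almost surely,
\begin{equation}\label{equation}
\begin{cases}
X_t=x+B_t+\int_0^t b(s,X_s)\,ds & \mbox{for } 0\leq t<1\;,\\
X_t=X_1+B_t-B_1 & \mbox{for } t\geq 1\;.
\end{cases}
\end{equation}
\end{lemma}
\begin{proof}
Take $Q=\W^U_{x,1}$. Then $M$ is constant on $[1,+\infty)$, and the Markov property gives
$$M_t=\indic{\{\tau_U>t\}}\,\frac{q(1-t,X_t)}{q(1,x)}\;,\qquad 0\leq t<1\;.$$
Both sides being right-continuous, this holds almost surely for all $t<1$ at once. By It\^o's formula, $d\langle X,M\rangle_t=M_t\,b(t,X_t)\,dt$ on $[0,\tau_U\wedge 1)$. Since $Q(\tau_U>1)=1$, the process~\eqref{girsanov} satisfies~\eqref{equation}.
\end{proof}

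\section{The coupling}\label{convex}

Here is the key step of the proof.

\begin{proposition}\label{coupling}
For any $x,x'\in U$, one can construct on the same probability space two processes $Y$ and $Y'$, with laws $\W^U_{x,1}$ and $\W^U_{x',1}$, such that almost surely
$$\sup_{t\geq 0}\vert Y_t-Y'_t\vert\leq\vert x-x'\vert\;.$$
\end{proposition}
\begin{proof}
Draw a path $\beta$ with law $W_0$. Given $\beta$, draw $Y$ from the conditional law of $X$ given $B=\beta$ under $\W^U_{x,1}$, and independently draw $Y'$ in the same way from $\W^U_{x',1}$. By Lemma~\ref{sde}, the pairs $(Y,\beta)$ and $(Y',\beta)$ are distributed as $(X,B)$ under $\W^U_{x,1}$ and $\W^U_{x',1}$ respectively. So $Y$ and $Y'$ stay in $U$ during $[0,1]$ and satisfy~\eqref{equation} with the same Brownian path, which disappears from their difference. Therefore $Y-Y'$ is of class $C^1$ on $[0,1)$, where by~\eqref{mono}
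$$\frac{d}{dt}\vert Y_t-Y'_t\vert^2=2\,(Y_t-Y'_t)\cdot\big(b(t,Y_t)-b(t,Y'_t)\big)\leq 0\;.$$
It remains to note that $Y-Y'$ is continuous at time $1$ and constant afterwards.
\end{proof}

\begin{corollary}\label{extension}
The map $x\mapsto\W^U_{x,1}$ extends to a weakly continuous map from $\close{U}$ to the set of probability measures on $\C_{\infty}$.
\end{corollary}
\begin{proof}
The distance $\sum_{n\geq 1}2^{-n}\min\big(1,\sup_{t\leq n}\vert w(t)-w'(t)\vert\big)$ makes $\C_{\infty}$ a complete separable metric space. The associated Prokhorov distance $\pi$ is therefore complete and metrizes weak convergence (\cite{Bil99}, Theorem~6.8). Proposition~\ref{coupling} gives
$$\pi\big(\W^U_{x,1},\W^U_{x',1}\big)\leq\vert x-x'\vert\;,$$
and a Lipschitz map with values in a complete metric space has a Lipschitz extension to the closure of its domain.
\end{proof}

\section{Proof of Theorem~\ref{mainthm}}\label{cones}

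Let $C$ be a convex cone. Corollary~\ref{extension}, with $U=C$, already proves the first assertion of Theorem~\ref{mainthm}, together with the bound $\pi(\W^C_{x,1},\W^C_{0,1})\leq\vert x\vert$. We only have to compute the entrance law.

\subsection{The entrance law}\label{entrance}
Put $\gamma=\alpha_1-(d/2-1)>0$ and, for $t>0$ and $y=r\eta\in\close{C}$,
$$u(y)=r^{\gamma}m_1(\eta)\;,\qquad h(t,y)=t^{-\gamma-d/2}\,u(y)\,e^{-\vert y\vert^2/2t}\;.$$
Since $\gamma+d/2=\alpha_1+1$, formula~\eqref{density} reads $e(t,y)=c\,h(t,y)\,q(1-t,y)$. In polar coordinates,
\begin{equation}\label{mass}
\int_C h(1,y)\,dy=\int_0^{\infty}r^{\gamma+d-1}e^{-r^2/2}\,dr\int_{\O}m_1(\eta)\,d\eta=c^{-1}\;.
\end{equation}

\begin{lemma}\label{selfsim}
For all $s,t>0$ and $y\in C$,
$$\int_C h(s,x)\,p^C(t,x,y)\,dx=h(s+t,y)\;.$$
\end{lemma}
\begin{proof}
The function $u$ is harmonic in $C$ because $\gamma(\gamma+d-2)=\lambda_1$, and $y\cdot\nabla u=\gamma u$ by homogeneity. Write $h=t^{-\gamma}uk$, where $k=t^{-d/2}e^{-\vert y\vert^2/2t}$ satisfies $\frac12\Delta k=\partial_tk$ and $\nabla k=-ky/t$. Then
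$$\tfrac12\Delta h=t^{-\gamma}\big(\tfrac12u\,\Delta k+\nabla u\cdot\nabla k\big)=t^{-\gamma}u\,\big(\partial_tk-\gamma k/t\big)=\partial_th\;.$$
Moreover, $h$ is bounded and continuous on $[s,s+t]\times\close{C}$, and vanishes when $y\in\partial C$. By It\^o's formula, the process $v\mapsto h(s+t-v,X_v)$, stopped at $t\wedge\tau_C$, is thus a bounded martingale under $W_y$, and
$$h(s+t,y)=W_y\big(h(s,X_t);\tau_C>t\big)=\int_C p^C(t,y,x)\,h(s,x)\,dx\;.$$
The lemma follows from the symmetry of $p^C$.
\end{proof}

We now start the conditioned process from the measure
$$\mu_s(dx)=h(s,x)\,q(1,x)\,dx$$
on $C$, and let $s$ go to $0$.

\begin{proposition}\label{shifted}
For $0<t\leq 1$ and every bounded continuous function $f$ on $\C_{\infty}$,
\begin{equation}\label{law}
\W^C_{0,1}(f\circ\theta_t)=c\int_C h(t,y)\,W_y(f;\tau_C>1-t)\,dy\;.
\end{equation}
\end{proposition}
\begin{proof}
Let $0<s\leq 1$. The Markov property of Brownian motion at time $t$ and Lemma~\ref{selfsim} give
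\begin{equation}\label{mixture}
\begin{aligned}
\int_C\W^C_{x,1}(f\circ\theta_t)\,\mu_s(dx)&=\int_C h(s,x)\,W_x(f\circ\theta_t;\tau_C>1)\,dx\\
&=\int_C h(s+t,y)\,W_y(f;\tau_C>1-t)\,dy\;.
\end{aligned}
\end{equation}
As $h(s+t,y)\leq t^{-\gamma-d/2}u(y)e^{-\vert y\vert^2/4}$, the last integral converges to the one in~\eqref{law} when $s\to 0$, by dominated convergence.

In particular, the choice $f=1$, $t=1$ and~\eqref{mass} show that $\mu_s(C)\to c^{-1}$. On the other hand, for any $\epsilon>0$, the change of variables $x=\sqrt{s}\,z$ yields
$$\mu_s(\vert x\vert>\epsilon)\leq s^{-\gamma/2}\int_{z\in C,\ \vert z\vert>\epsilon/\sqrt{s}}u(z)\,e^{-\vert z\vert^2/2}\,dz\;,$$
which tends to $0$ with $s$ thanks to the Gaussian factor. Hence $\mu_s$ converges weakly to $c^{-1}\delta_0$ on $\close{C}$. By Corollary~\ref{extension}, the function $x\mapsto\W^C_{x,1}(f\circ\theta_t)$ is bounded and continuous on $\close{C}$. So the left-hand side of~\eqref{mixture} tends to $c^{-1}\W^C_{0,1}(f\circ\theta_t)$.
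\end{proof}

Taking $f=\varphi(X_0)$ in~\eqref{law}, with $\varphi$ bounded and continuous on $\RR^d$, we get
$$\W^C_{0,1}\big(\varphi(X_t)\big)=c\int_C\varphi(y)\,h(t,y)\,q(1-t,y)\,dy=\int_C\varphi(y)\,e(t,y)\,dy\;.$$
This completes the proof of Theorem~\ref{mainthm}.

\subsection{Nice cones}
Let us check that Theorem~\ref{mainthm} covers the cones of~\cite{Gar09}. The definition of a nice cone $C$ requires, among other things, that every point $z\neq 0$ of $\partial C$ lie on the boundary of a half-space $D_z\supset C$. This is the only part of it that we need. We leave aside $\RR^d$ and $\RR^d\setminus\{0\}$, for which the conditioning is void and which are excluded in~\cite{Gar09} by the condition $\lambda_1>0$. Thus $\partial C\setminus\{0\}$ is not empty.

\begin{lemma}\label{nice}
A nice cone is convex.
\end{lemma}
\begin{proof}
Let $G$ be the interior of the intersection of the half-spaces $D_z$. It is a convex open set which contains $C$ and does not meet $\partial C\setminus\{0\}$. Being open, it does not meet the closure of $\partial C\setminus\{0\}$ either, and this closure is $\partial C$ because $C$ is a cone. So $C$ is both open and closed in the connected set $G$, whence $C=G$.
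\end{proof}

\subsection{Exit time of the limit process}
The description of the exit time given at the end of~\cite{Gar09} can also be read off from~\eqref{law}.

\begin{corollary}
For every $T\geq 1$, we have $\W^C_{0,1}(\tau_C>T)=T^{-\frac{\alpha_1}{2}+\frac{d-2}{4}}$.
\end{corollary}
\begin{proof}
Formula~\eqref{law} is an equality between two finite measures on $\C_{\infty}$, so it holds for all bounded measurable $f$. It shows that, $\W^C_{0,1}$-almost surely, the path stays in $C$ during $[t,1]$. Letting $t\to 0$ gives the case $T=1$. For $T>1$, we use~\eqref{law} with $t=1$, then Lemma~\ref{selfsim} and scaling:
$$\W^C_{0,1}(\tau_C>T)=c\int_C h(1,y)\,q(T-1,y)\,dy=c\int_C h(T,y)\,dy=T^{-\gamma/2}\;.\qedhere$$
\end{proof}

\begin{remark}
The argument applies as it stands to $d=1$ and $C=(0,+\infty)$, with $u(y)=y$, $\gamma=1$ and $c=1$. It then gives the convergence proved in~\cite{DIM77}, and the entrance law of the usual Brownian meander.
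\end{remark}

\end{document}
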